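# Perfect $L_p$ sampling from a Poisson number of copies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swartworth, Woodruff and Zhou proved that for $0<p<2$ there is a perfect $L_p$ sampler for turnstile streams with $\tilde O(\log^2 n\log(1/\delta))$ bits of space and polylogarithmic update time. We give a short, elementary proof. The only results it quotes are Hoeffding's inequality and the AMS sketch. It also removes the $(\log\log n)^2$ factor from the space bound and extends to $p=2$.

## 1. Introduction

A turnstile stream builds a vector $x\in\mathbb Z^n$ from zero by updates $x_j\leftarrow x_j+\Delta$. Updates and entries are bounded by $\mathrm{poly}(n)$ in absolute value, and we assume that the final vector is nonzero.

Fix $p>0$ and an arbitrarily large constant $C$. A *perfect $L_p$ sampler with failure probability $\delta$* reads the stream once and outputs $\bot$ with probability at most $\delta$. Conditioned on not outputting $\bot$, it outputs each $j\in[n]$ with probability
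$$\frac{|x_j|^p}{\|x\|_p^p}\pm n^{-C}.$$
There is no random oracle, so stored random bits count as space. As usual, $\log(1/\delta)$ is read as at least $1$.

### Previous results

Approximate $L_p$ samplers were introduced in [MW] and improved in [AKO, JST].

Jayaram and Woodruff [JW] gave the first perfect sampler. It uses $O(\log^2n\,(\log\log n)^2\log(1/\delta))$ bits for $p<2$, and $O(\log^3n\log(1/\delta))$ bits for $p=2$. They avoid the $(\log\log n)^2$ factor given a random oracle, or when $\delta=1/\mathrm{poly}(n)$. Their sampler makes $\mathrm{poly}(n)$ copies of every coordinate, so its update time is polynomial.

Swartworth, Woodruff and Zhou [SWZ] obtained $\mathrm{polylog}(n)$ update time for $p<2$, with $O(\log^2n\,(\log\log n)^2\log(1/\delta))$ bits. To our knowledge theirs is the only previous proof of this theorem. They generate the largest copies explicitly and simulate the rest by numerically inverting a characteristic function. They then analyze a statistical test through order statistics, and derandomize with the generator of Gopalan, Kane and Meka [GKM].

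Woodruff and Zhou [WZ] extended that method to $p=2$, with $\tilde O(\log^3n\log(1/\delta))$ bits and expected polylogarithmic update time.

### What is new

**Theorem.** *Fix $p\in(0,2)$ and $C>0$. For every $\delta\in(0,1)$ there is a perfect $L_p$ sampler with failure probability $\delta$ that uses $O(\log^2n\log(1/\delta))$ bits and worst-case $\mathrm{polylog}(n)$ time per update. For $p=2$ the same holds with $O(\log^3n\log(1/\delta))$ bits.*

This implies the main theorems of [SWZ] and [WZ], without their $\log\log n$ factors. For $p<2$ and $n^{1-C}\le\delta\le1/4$, the space matches the lower bound of [KNP+] up to a constant factor.

The main contribution is the proof, which rests on two observations.

1. **One copy on average is enough.** Duplication is used so that the noise around the sampled copy hardly depends on which coordinate the copy belongs to. If each coordinate has a Poisson(1) number of copies, the law of this noise does not depend on the coordinate at all. No tail of further copies has to be simulated, and no order statistics are needed.

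2. **One bit per counter is enough.** Our decoder sees each counter only through a coin whose bias is the sine of the rescaled counter. The probability of each outcome is then a trigonometric polynomial whose coefficients have total modulus $1$. This lets us derandomize with Nisan's generator, and the property we need from it has a one-paragraph proof.

### Credits

Scaling by $u^{-1/p}$ is precision sampling [AKO, JST]. Duplication is from [JW], and our voting decoder resembles their count-max. Poisson processes appear in [SWZ] as the limit of duplication, and underlie the insertion-only samplers of [PW]. Identity (2) below is a case of the Mecke equation [LP, Theorem 4.1].

Periodic functions of linear measurements are used in [KNW, B, W], and [W] also uses Poisson multipliers. Lemma 2 is Nisan's argument [N] specialized to products. His generator was brought to streaming by Indyk [I]. Fourier expansion into product tests is used in [GKM, SWZ].

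### Conventions and tools

Implied constants may depend on $p$, $C$ and the exponent in the bound on the entries. We assume that $n$ exceeds a constant, since otherwise we can store $x$. If $p$ is irrational, its first $O(\log n)$ bits are given. Put
$$d=\lceil 32(C+6)\ln n\rceil,\qquad \varepsilon=e^{-d/32}\le n^{-C-6}.$$
We use two standard results.

* **Hoeffding's inequality.** The average of $d$ independent $\pm1$-valued random variables differs from its mean by $1/4$ or more with probability at most $2\varepsilon$.
* **The AMS sketch [AMS].** For a turnstile vector $x'\in\mathbb Z^n$ with $\mathrm{poly}(n)$-bounded entries, one can compute $Z$ such that $\|x'\|_2\le Z\le2\|x'\|_2$ with probability at least $1-\varepsilon$. This takes $O(\log^2n)$ bits, including randomness, and worst-case $\mathrm{polylog}(n)$ update time.

## 2. The ideal sampler

In this section we allow real numbers and unlimited randomness. The decoder is given a fixed scale $T\ge2\|x\|_\infty$, which is needed only after the stream ends. Section 4 shows how to find it. Sections 2 and 3 hold for every $p>0$.

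**Sketch.** A *slot* is a pair $c=(j,\ell)$ with $j\in[n]$ and $\ell\ge1$. Draw independently:

* a count $M_j\sim\mathrm{Poisson}(1)$ for each coordinate $j$;
* a uniform $u_c\in(0,1]$ and a uniform $\sigma_c\in\{\pm1\}^d$ for each slot $c$.

The slot $c=(j,\ell)$ is a *copy* of $j$ if $\ell\le M_j$. Its *value* is $z_c=x_ju_c^{-1/p}$. Put $s_c=\sigma_c$ if $c$ is a copy, and $s_c=0$ otherwise. Maintain the linear sketch
$$y=\sum_c z_cs_c\in\mathbb R^d .$$

**Decoder.** Given $y$, draw independent signs $B_1,\dots,B_d$ with
$$\Pr[B_r=\pm1]=\frac{1\pm\sin(y_r/T)}2 .$$
Say that $c$ *matches* if $|\langle s_c,B\rangle|\ge 3d/4$, and call this event $A_c$. If exactly one slot $(j,\ell)$ matches, output $j$. Otherwise output $\bot$.

We measure the noise at scale $T$ by
$$\Psi(T)=\sum_{j=1}^n\int_0^1\min\Bigl(1,\frac{x_j^2u^{-2/p}}{T^2}\Bigr)\,du .$$

**Lemma 1.** *There is a number $\lambda=\lambda(x,T)\ge0$ for which the following hold.*

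*(a) For every $j$, $\ \sum_{\ell\ge1}\Pr[A_{j,\ell}]=\lambda|x_j|^p\pm2\varepsilon$.*

*(b) For distinct slots $c,c'$, $\ \Pr[A_c\cap A_{c'}]\le2\varepsilon$.*

*(c) If $\Psi(T)\le1/32$, then $\lambda\ge\kappa T^{-p}$, where $\kappa=\frac12\bigl((4/5)^p-(4/7)^p\bigr)>0$.*

*Proof.* Consider adding one extra copy of value $t$ to the random sketch. That is, draw a fresh uniform $\sigma\in\{\pm1\}^d$ and generate $B$ from $y+t\sigma$. Let $g(t)$ be the probability, over all the randomness, that $|\langle\sigma,B\rangle|\ge3d/4$. Replacing $\sigma$ by $-\sigma$ shows that $g$ is even. Define
$$\lambda=\int_{T/2}^\infty g(t)\,p\,t^{-p-1}\,dt .$$

In this experiment, condition on all counts and values. The $d$ products $\sigma_rB_r$ are then independent. By the addition formula for the sine and the independence of the signs, each has mean
$$\mu=\mathbb E\Bigl[\sigma_r\sin\frac{t\sigma_r+y_r}{T}\Bigr]=\sin\frac tT\cdot\mathbb E\cos\frac{y_r}T=\sin\frac tT\prod_{\text{copies }c}\cos\frac{z_c}T. \tag{1}$$
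If $|t|\le T/2$, then $|\mu|\le1/2$ whatever the counts and values are. So Hoeffding's inequality gives $g(t)\le2\varepsilon$ for $|t|\le T/2$.

(a) Given $M_j=m$, the $m$ copies of $j$ are exchangeable. The last of them is an extra copy added to a sketch in which $j$ has $m-1$ copies. The Poisson(1) law satisfies $m\Pr[M_j=m]=\Pr[M_j=m-1]$. Therefore
$$\begin{aligned}\sum_{\ell\ge1}\Pr[A_{j,\ell}]&=\sum_{m\ge1}m\Pr[M_j=m]\,\Pr[A_{j,m}\mid M_j=m]\\&=\sum_{m\ge1}\Pr[M_j=m-1]\,\Pr[A_{j,m}\mid M_j=m]=\int_0^1g\bigl(|x_j|u^{-1/p}\bigr)\,du.\end{aligned}\tag{2}$$
Split the integral at $u_0=(2|x_j|/T)^p\le1$. For $u>u_0$ the integrand is at most $2\varepsilon$. The part with $u\le u_0$ equals $\lambda|x_j|^p$, by the substitution $u=|x_j|^pt^{-p}$ (or trivially, if $x_j=0$).

(b) If both slots match, then each of $\sigma_c,\sigma_{c'}$ is within Hamming distance $d/8$ of $B$ or of $-B$. Hence $|\langle\sigma_c,\sigma_{c'}\rangle|\ge d/2$. By Hoeffding's inequality this has probability at most $2\varepsilon$.

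(c) Let $t/T\in[5/4,7/4]$. Then $|t/T-\pi/2|\le1/3$, so $1-\sin(t/T)\le1/16$. We apply to (1) the inequalities
$$1-\prod_k a_k\le\sum_k(1-a_k)\quad(a_k\in[-1,1]),\qquad 1-\cos\theta\le2\min(1,\theta^2).$$
Since each coordinate has one copy in expectation, they give
$$\mathbb E\bigl[1-\langle\sigma,B\rangle/d\bigr]=\mathbb E[1-\mu]\le\frac1{16}+2\Psi(T)\le\frac18 .$$
The variable $1-\langle\sigma,B\rangle/d$ is nonnegative, so Markov's inequality gives $g(t)\ge1/2$. Integrating over $t\in[5T/4,7T/4]$ gives $\lambda\ge\kappa T^{-p}$. ∎

## 3. Implementation in $O(\log^2n)$ bits

### The generator

Let $b=\lceil(12+2/p)d\rceil=O(\log n)$, and call an element of $\{0,1\}^b$ a *block*. Draw $h_1,\dots,h_k$ independently from a pairwise independent family of maps from blocks to blocks. For example, take random affine maps over $\mathbb F_2$ with Toeplitz matrices, which need $O(b)$ bits each. For a uniform block $a$, define
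$$G_0(a)=a,\qquad G_k(a)=\bigl(G_{k-1}(a),\,G_{k-1}(h_k(a))\bigr).$$
Then $G_k(a)$ consists of $N=2^k$ blocks. Its seed has $O((k+1)b)$ bits, and any one block can be computed with at most $k$ hash evaluations.

A *product test* is a function $f(X_1,\dots,X_N)=\prod_m f_m(X_m)$ of $N$ blocks, where each $f_m$ is complex-valued and $|f_m|\le1$. Write $\mathbb Ef$ for its mean on independent uniform blocks.

**Lemma 2.** *Every product test satisfies*
$$\mathbb E_{h_1,\dots,h_k}\bigl|\mathbb E_af(G_k(a))-\mathbb Ef\bigr|\le(N-1)2^{-b/2}.$$

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Write $f$ as the product of tests $f'$ and $f''$ on the two halves. Fix $h_1,\dots,h_{k-1}$, and put $F=f'\circ G_{k-1}$ and $H=f''\circ G_{k-1}$. Over the choice of $h_k$, the $2^b$ variables $F(a)\bigl(H(h_k(a))-\mathbb EH\bigr)$, indexed by $a$, are pairwise independent with mean $0$ and variance at most $1$. Their average is $\mathbb E_af(G_k(a))-\mathbb EF\,\mathbb EH$, which therefore has expected modulus at most $2^{-b/2}$. Also
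$$|\mathbb EF\,\mathbb EH-\mathbb Ef'\,\mathbb Ef''|\le|\mathbb EF-\mathbb Ef'|+|\mathbb EH-\mathbb Ef''|.$$
Averaging over $h_1,\dots,h_{k-1}$ bounds the total error by $\bigl(1+2(N/2-1)\bigr)2^{-b/2}$. ∎

### The streaming sampler

Keep only the $nd$ slots with $\ell\le d$. Store the seeds of two independent generators with $nd\le N<2nd$. The first supplies a block $Q_j$ for each coordinate, and the second supplies a block $R_c$ for each slot.

* **Counts.** Compute the $d$ thresholds $\Pr[\mathrm{Poisson}(1)\le m]$, $0\le m<d$, to within $2^{-d}$. Read $Q_j$ as a binary fraction in $[0,1)$. Let $M_j$ be the number of thresholds that are at most $Q_j$.
* **Signs.** The first $d$ bits of $R_c$ give $\sigma_c$. Define $s_c$ as before.
* **Weights.** The other $b-d$ bits of $R_c$ specify a multiple $\bar u_c$ of $2^{d-b}$ in $(0,1]$. Deterministically compute a multiple $W_c$ of $2^{-d}$ that is within $2^{-d}$ of $\bar u_c^{-1/p}$.

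On the update $x_j\leftarrow x_j+\Delta$, recompute these quantities for $j$ and set
$$y\leftarrow y+\Delta\sum_{\ell\le M_j}W_{j,\ell}\,\sigma_{j,\ell}.$$
At the end, run the decoder on the $nd$ slots, with the probabilities for $B$ computed to within $2^{-d}$.

**Cost.** Each of the $d$ counters is a multiple of $2^{-d}$ of magnitude at most $\mathrm{poly}(n)$. So the counters, seeds and thresholds take $O(\log^2n)$ bits. Powers and sines are needed to $O(\log n)$ bits. Range reduction and Taylor series compute them in $\mathrm{polylog}(n)$ time and $O(\log^2n)$ working space.

An update computes at most $d+1$ blocks and $d$ weights, and makes at most $d^2$ additions to counters. It therefore takes $\mathrm{polylog}(n)$ time in the worst case. The decoder scans the slots in time $n\,\mathrm{polylog}(n)$, within the same space.

**Lemma 3.** *For each fixed $T\ge2\|x\|_\infty$, the streaming sampler outputs $j$ with probability $\lambda(x,T)\,|x_j|^p\pm O(n^{-C-3})$.*

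*Proof.* Fix distinct slots $c,c'\in[n]\times[d]$. We first show that the law of $(B,s_c,s_{c'})$ is within total variation distance $O(\varepsilon)$ of its law in the ideal sampler. Note that $nd^22^{-d}=O(\varepsilon)$. At a cost of $d2^{-d}$, we may assume that $B$ is drawn from the stored $y$ with the exact probabilities.

*Step 1: rounding.* Suppose first that all blocks are independent and uniform. Couple them with the ideal sampler as follows. Let $\bar u_c$ be $u_c$ rounded up. Generate the ideal count $M_j$ by comparing a uniform real number with the exact thresholds, and let $Q_j$ be the first $b$ bits of that number.

An ideal count satisfies $\Pr[M_j\ge\ell]\le\mathbb E\binom{M_j}{\ell}=1/\ell!$. So except with probability $O(nd2^{-d})$, the two sets of counts agree and $u_c\ge2^{-d}$ for all $nd$ slots. In that case the mean value theorem and the choice of $b$ give, for every slot,
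$$|W_c-u_c^{-1/p}|\le2^{-d}+p^{-1}2^{d(1+1/p)}\,2^{d-b}\le2^{1-d}.$$
Since $T\ge2\|x\|_\infty$, each $y_r/T$ changes by at most $nd2^{-d}$. The sine is $1$-Lipschitz, so the two vectors $B$ can be coupled to differ with probability $O(nd^22^{-d})=O(\varepsilon)$.

*Step 2: pseudorandom blocks.* Fix $\beta\in\{\pm1\}^d$ and $\alpha,\alpha'\in\{-1,0,1\}^d$. In the identity
$$\frac{1+\beta_r\sin\theta}2=\frac12+\frac{\beta_r}{4i}e^{i\theta}-\frac{\beta_r}{4i}e^{-i\theta},$$
the moduli of the three coefficients sum to $1$. Multiplying over $r$ gives
$$\Pr[B=\beta,\ s_c=\alpha,\ s_{c'}=\alpha']=\sum_{\xi\in\{-1,0,1\}^d}\gamma_\xi\;\mathbb E\Bigl[\mathbf 1_{s_c=\alpha}\,\mathbf 1_{s_{c'}=\alpha'}\,e^{i\langle\xi,y\rangle/T}\Bigr],\tag{3}$$
where the $\gamma_\xi$ depend only on $\beta$ and satisfy $\sum_\xi|\gamma_\xi|=1$.

Since $y=\sum_{j,\ell}x_jW_{j,\ell}s_{j,\ell}$, the expression in brackets has the form
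$$\prod_{j,\ell}\phi_{j,\ell}(Q_j,R_{j,\ell}),\qquad|\phi_{j,\ell}|\le1 .$$
For fixed $Q$ this is a product test in $R$. By Lemma 2, replacing $R$ by independent uniform blocks changes its mean by at most $N2^{-b/2}$. Averaging over these uniform blocks leaves $\prod_j\bigl(\prod_\ell\mathbb E_R\,\phi_{j,\ell}(Q_j,R_{j,\ell})\bigr)$, which is a product test in $Q$. So replacing $Q$ as well costs at most another $N2^{-b/2}$.

Thus (3) changes by at most $2N2^{-b/2}$. There are $18^d$ triples $(\beta,\alpha,\alpha')$ and $b\ge12d$, so the total change is at most $2N(18/64)^d=O(\varepsilon)$. This proves the claim about $(B,s_c,s_{c'})$.

*Step 3: the output.* A matching slot is output unless another slot also matches. Hence, in the streaming sampler,
$$\Pr[\text{output }j]=\sum_{\ell\le d}\Pr[A_{j,\ell}]\ \pm\sum_{c\ne c'}\Pr[A_c\cap A_{c'}].$$
Each of these $O(n^2d^2)$ events is determined by some triple $(B,s_c,s_{c'})$, so its probability is within $O(\varepsilon)$ of the ideal one. The omitted ideal terms with $\ell>d$ sum to at most $\sum_{\ell>d}1/\ell!=O(\varepsilon)$. Lemma 1(a,b) now gives the result, with error $O(n^2d^2\varepsilon)=O(n^{-C-3})$. ∎

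## 4. Finding the scale

Let $p<2$. Splitting the integral at $u=|a|^p$ gives
$$\int_0^\infty\min(1,a^2u^{-2/p})\,du=\frac2{2-p}|a|^p.$$
Fix an integer $K\ge2$ with $K^p\ge64/(2-p)$. Then
$$\Psi(T)\le\frac2{2-p}\cdot\frac{\|x\|_p^p}{T^p}\le\frac1{32}\qquad\text{whenever }T\ge K\|x\|_p.\tag{4}$$

A standard $L_p$ norm estimator [I, KNW] would now supply $T$. A weaker guarantee is enough, and we prove it directly.

**Lemma 4.** *With $O(\log^2n)$ bits and worst-case $\mathrm{polylog}(n)$ update time, one can compute a number $T$ such that:*

*(a) $T\ge2\|x\|_\infty$ with probability at least $1-\varepsilon$;*

*(b) $K\|x\|_p\le T\le6K^2\|x\|_p$ with probability at least $1/4$.*

*Proof.* Use one hash function to draw pairwise independent $v_1,\dots,v_n$, each uniform among the multiples of $2^{-d}$ in $(0,1]$. From $v_j$ compute an integer $V_j\in[v_j^{-1/p},3v_j^{-1/p}]$. Run the AMS sketch on the vector $(V_jx_j)_j$, and return $T=KZ$.

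Put $D^2=\sum_jx_j^2v_j^{-2/p}$. With probability at least $1-\varepsilon$ we have $KD\le T\le6KD$. Since $D\ge\|x\|_\infty$ always holds, this proves (a).

For (b), note that $D\ge\|x\|_p$ if any of the events $v_j\le|x_j|^p/\|x\|_p^p$ occurs. Their probabilities sum to some $S\in[1-n2^{-d},1]\subseteq[7/8,1]$. By inclusion–exclusion and pairwise independence, one of them occurs with probability at least $S-S^2/2\ge3/8$.

Next let $\tau=K\|x\|_p$. Each $v_j$ is distributed as a uniform variable rounded up, so (4) gives
$$\Pr[D>\tau]\le\mathbb E\min(1,D^2/\tau^2)\le\sum_j\mathbb E\min\bigl(1,x_j^2v_j^{-2/p}/\tau^2\bigr)\le\Psi(\tau)\le\frac1{32}.$$
Hence the event in (b) has probability at least $3/8-1/32-\varepsilon\ge1/4$. ∎

## 5. Proof of the theorem

**One trial, $p<2$.** Run the streaming sampler and the sketch of Lemma 4 independently. Decode with the resulting $T$, and output $\bot$ if $T=0$. Put
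$$\rho=\|x\|_p^p\cdot\mathbb E_T\bigl[\lambda(x,T)\,\mathbf 1_{T\ge2\|x\|_\infty}\bigr].$$
By Lemmas 3 and 4(a),
$$\Pr[\text{output }j]=\rho\,\frac{|x_j|^p}{\|x\|_p^p}\pm O(n^{-C-3}).\tag{5}$$
By Lemma 4(b), inequality (4) and Lemma 1(c), we have $\rho\ge\frac14\kappa(6K^2)^{-p}=\Omega(1)$.

**One trial, $p=2$.** Splitting each integral in $\Psi$ at $u=1/(64n)$ gives
$$\Psi(T)\le\frac1{64}+\frac{\|x\|_2^2\ln(64n)}{T^2}.$$
In place of Lemma 4, take $T=\lceil8\sqrt{\ln(64n)}\,\rceil Z$, where $Z$ is the AMS estimate of $\|x\|_2$. With probability at least $1-\varepsilon$ we have $T\ge2\|x\|_\infty$, $\Psi(T)\le1/32$ and $T^2=O(\|x\|_2^2\log n)$. So (5) holds with $\rho=\Omega(1/\log n)$.

**Repetition.** Summing (5) over $j$ shows that a trial succeeds with probability $\rho\pm O(n^{-C-2})$. In both cases, a successful trial therefore outputs $j$ with conditional probability
$$\frac{|x_j|^p}{\|x\|_p^p}\pm O(n^{-C-2}\log n).$$

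Suppose $\delta\ge n^{-C-1}$. Run independent trials in parallel and return the output of the first one that succeeds. This leaves the conditional distribution unchanged. To fail with probability at most $\delta$, it suffices to run $O(\log(1/\delta))$ trials if $p<2$, and $O(\log n\log(1/\delta))$ trials if $p=2$.

If $\delta<n^{-C-1}$, use the sampler with failure probability $n^{-C-1}$ and output the index $1$ in place of $\bot$. This sampler never fails, and its additive error grows by at most $n^{-C-1}$.

In every case the additive error is at most $n^{-C}$. Each trial uses $O(\log^2n)$ bits, which gives the space bounds. There are at most $O(\log^2n)$ trials for every $\delta$, so the worst-case update time is $\mathrm{polylog}(n)$. ∎
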